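\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{obs}{Remark}[section]
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\def\bfe{{\mathsf{e}}}
\def\bfE{{\mathsf{E}}}
\def\bfu{{\mathbf{u}}}
\def\bfv{{\mathbf{v}}}
\def\bfx{{\mathbf{x}}}
\def\bfy{{\mathbf{y}}}
\def\bfh{{\mathbf{h}}}
\def\bfr{{\mathbf{r}}}
\def\bfV{{\mathbf{V}}}
\def\bfo{{\mathbf{0}}}
\def\RR{{\mathbb{R}^3}}
\def\cD{{\mathcal{D}}}
\def\cO{{\mathcal{O}}}
\def\Rey{{\mathrm{Re}}}

\begin{document}
\title[The extent of the inertial range]
{The extent of the inertial range in physical scales of the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cascade theorem of Dascaliuc and Gruji\'c shows that the energy flux, averaged over any optimal covering, is comparable to the dissipation rate between the integral scale $R_0$ and the Taylor scale $\tau_0$. We determine how far this range extends. For arbitrary coverings we give a condition which, up to constants, is necessary and sufficient for the flux to match the dissipation at a given scale. Under a second-order structure function bound with exponent $2\sigma$, it extends the range to $R_0(\tau_0/R_0)^{2/(2-\sigma)}$. Smooth, unforced, finite-energy solutions in $\mathbb{R}^3$ show that this exponent is optimal, and that the Taylor scale is optimal in the absence of such a bound. In particular, the theorem cannot be extended to the Kolmogorov scale. For randomly placed coverings, on the other hand, the original hypothesis alone yields, with high probability, a nearly constant flux at all scales $0<R\le R_0$ simultaneously.
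\end{abstract}
\maketitle

\section{Introduction}

In Kolmogorov's theory of turbulence \cite{Kol}, the mean energy flux equals the mean dissipation rate at all scales between the integral scale $R_0$ and the dissipation scale $R_0\Rey^{-3/4}$. The cascade theorems derived from the Navier-Stokes equations (NSE) without regularity assumptions stop earlier. They end at the Taylor scale $\tau_0$, which is of order $R_0\Rey^{-1/2}$ when Kolmogorov's dissipation law holds. This paper is about the flux in physical space below $\tau_0$.

\medskip

A Taylor scale condition for the cascade was first found by Foias, Manley, Rosa and Temam \cite{FMRT}, in Fourier space. Dascaliuc and Gruji\'c \cite{DG1} obtained its counterpart in physical space. They cover $B(\bfo,R_0)$ by balls of radius $R$ with bounded multiplicity, and average the time-averaged flux into the balls over the covering. Denote the result by $\Psi_R$, and let $\nu\bfE$ be the mean dissipation rate. Their main theorem \cite[Theorem 4.1]{DG1} states that if the averaging time satisfies $T\ge R_0^2/\nu$ and $\tau_0/R_0$ is small, then for every such covering
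\begin{equation}\label{DG}
c\,\nu\bfE\le\Psi_R\le C\,\nu\bfE\qquad\mbox{whenever}\quad C\tau_0\le R\le R_0 .
\end{equation}
The same authors later relaxed the restriction on $T$ and included the dissipation due to possible singularities \cite{DG3}, and they treated forced flows \cite{DG4}. In both cases the inner end of the range is at least a multiple of the Taylor scale. It is zero for the Euler equations \cite{DG2}. Leitmeyer \cite{Le} recast the averaging in terms of families of test functions. He observed that a partition of unity turns any such family into one at a smaller scale with the same average, so that \emph{some} families give a constant flux at all scales.

More is known about third-order structure functions. The $4/5$ law holds under a Taylor scale condition \cite{BCPW}, a necessary and sufficient condition is given in \cite{Du}, and uniform Besov bounds extend the law almost to the Kolmogorov scale \cite{HPZZ,No}; see also \cite{DDII,Dr}. Those results concern a different quantity. They suggest, however, that (\ref{DG}) might also persist to the Kolmogorov scale. We show that this is false for arbitrary coverings, and that more is true for typical ones.

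\medskip

We first introduce a non-increasing function $\cD(R)$, which measures how far the time-averaged kinetic energy is from being regular at scale $R$. For every suitable weak solution, the largest discrepancy between flux and dissipation over all ensembles at scale $R$ is comparable to $\cD(R)$ (Theorem \ref{all_thm}). The crudest bound on $\cD$ recovers (\ref{DG}). If the second-order structure function is bounded by a multiple of $\bfe\,(|\bfh|/R_0)^{2\sigma}$, where $\bfe$ is the mean energy, the cascade continues down to a multiple of
\begin{equation}\label{inner}
R_0\,(\tau_0/R_0)^{2/(2-\sigma)}
\end{equation}
(Corollary \ref{sf_cor}). For Kolmogorov's exponent $\sigma=1/3$, this replaces $\Rey^{-1/2}$ by $\Rey^{-3/5}$.

Next we choose the centers of the balls at random, one in each cell of a grid. The inner scale then disappears. Under the hypotheses of \cite{DG1}, with high probability, $\Psi_R$ stays within any prescribed relative error of one positive constant for \emph{all} $0<R\le R_0$ (Theorem \ref{rand_thm} and Corollary \ref{rand_cor}). The probability and the multiplicity of the coverings do not depend on the solution or on the viscosity. The reason is that the fluctuations of the viscous term, summed over all scales, are controlled by the $\dot H^{1/2}$ norm of the mean energy density. In three dimensions this norm is in turn controlled by the enstrophy.

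\medskip

In the last section we show that the ranges obtained for arbitrary coverings are optimal (Theorem \ref{sharp_thm}). We construct smooth, unforced, finite-energy solutions in $\RR$ with arbitrarily large Reynolds number. They satisfy the hypotheses of \cite{DG1} and Kolmogorov's dissipation law, and yet at \emph{every} scale $R\le c\tau_0$ some optimal covering has negative flux. A second family shows that the exponent in (\ref{inner}) cannot be improved. We are not aware of earlier sharpness results for (\ref{DG}).

\section{Preliminaries}

The unforced NSE with viscosity $\nu>0$ read
\begin{equation}\label{nse}
\partial_t\bfu-\nu\Delta\bfu+(\bfu\cdot\nabla)\bfu+\nabla p=0,\qquad\nabla\cdot\bfu=0 .
\end{equation}
Fix $R_0,T>0$ and a domain $\Omega\supset B(\bfo,3R_0)$.

\begin{defin}
A distributional solution of (\ref{nse}) on $(0,2T)\times\Omega$ is a \emph{suitable weak solution} \cite{CKN} if $\bfu\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $p\in L^{3/2}_{t,x}$, and
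\begin{equation}\label{lei}
\mathcal{A}(\phi):=\iint\Bigl(\tfrac12|\bfu|^2+p\Bigr)\bfu\cdot\nabla\phi
+\iint\tfrac12|\bfu|^2(\partial_t\phi+\nu\Delta\phi)-\nu\iint|\nabla\bfu|^2\phi\ \ge 0
\end{equation}
for all non-negative $\phi\in C_c^\infty((0,2T)\times\Omega)$.
\end{defin}

Thus $\mathcal{A}$ is a non-negative measure, which vanishes for smooth solutions.

Fix $\frac12<\delta<1$ and put $\beta=2\delta-1$. As in \cite{DG1}, we take cut-offs $\psi_0\in C_c^\infty(B(\bfo,2R_0))$ and $\eta\in C_c^\infty(0,2T)$ with values in $[0,1]$, equal to $1$ on $B(\bfo,R_0)$ and on $(T/4,5T/4)$ respectively, such that for some $C_0\ge1$
\begin{equation}\label{cut}
|\nabla\psi_0|\le\frac{C_0}{R_0}\psi_0^{\delta},\qquad
|\Delta\psi_0|\le\frac{C_0}{R_0^2}\psi_0^{\beta},\qquad
|\eta'|\le\frac{C_0}{T}\eta^{\delta}.
\end{equation}
We write $\cO=\{\psi_0>0\}$.

We also fix a radial profile $\theta\in C_c^\infty(B(\bfo,2))$ with $0\le\theta\le1$ and
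\begin{equation}\label{theta}
\theta=1\ \mbox{on}\ B(\bfo,1),\quad \theta=\tfrac12\ \mbox{for}\ \tfrac54\le|\bfx|\le\tfrac74,\quad
|\nabla\theta|\le C\theta^\delta,\quad|\Delta\theta|\le C\theta^\beta .
\end{equation}
A high power of a suitable smooth cut-off has these properties. Unless stated otherwise, positive constants $c,C$, and those implied by $\asymp$, depend only on $C_0$, $\delta$ and $\theta$.

\section{Localized Energy and Flux; Ensembles and Their Defect}

Introduce the time-averaged densities
\[
k=\frac1T\int\tfrac12|\bfu|^2\eta\,dt,\qquad
b=\frac1T\int\tfrac12|\bfu|^2\eta'\,dt,\qquad
z=\frac1T\int|\nabla\bfu|^2\eta\,dt .
\]
The mean energy, the mean enstrophy (assumed positive) and the Taylor scale of \cite{DG1} are
\[
\bfe=\frac1{TR_0^3}\iint\tfrac12|\bfu|^2(\eta\psi_0)^\beta,\qquad
\bfE=\frac1{R_0^3}\int z\psi_0,\qquad \tau_0=(\bfe/\bfE)^{1/2}.
\]
Since $\eta\le\eta^\delta\le\eta^\beta$,
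\begin{equation}\label{kb}
\int k\psi_0^\beta\le R_0^3\,\bfe,\qquad \int|b|\psi_0\le R_0^3\,\frac{C_0\bfe}{T}.
\end{equation}
The time-averaged \emph{modified flux} associated with a spatial cut-off $\psi$ is
\[
\Psi(\psi)=\frac1T\iint\Bigl(\tfrac12|\bfu|^2+p\Bigr)\bfu\cdot\nabla(\eta\psi)-\frac1T\mathcal{A}(\eta\psi).
\]
By (\ref{lei}),
\begin{equation}\label{bal}
\Psi(\psi)=\nu\int z\psi-\Lambda(\psi),\qquad\mbox{where}\quad\Lambda(\psi)=\int(b\psi+\nu k\Delta\psi).
\end{equation}

\begin{defin}
Let $0<R\le R_0$, $K_1,K_2\ge2$ and $C_1\ge C_0$. Smooth functions $\psi_1,\dots,\psi_n$ form an \emph{ensemble at scale $R$} if
\begin{enumerate}
\item[(a)] $(R_0/R)^3\le n\le K_1(R_0/R)^3$;
\item[(b)] $0\le\psi_i\le\psi_0\le\sum_j\psi_j$, and at most $K_2$ of the $\psi_i$ are non-zero at any point;
\item[(c)] $|\nabla\psi_i|\le C_1R^{-1}\psi_i^\delta$ and $|\Delta\psi_i|\le C_1R^{-2}\psi_i^\beta$.
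\end{enumerate}
It is a \emph{ball ensemble} if, in addition, there are points $\bfx_i$ such that $\psi_i=\psi_0$ on $B(\bfx_i,R)$ and $\psi_i=0$ outside $B(\bfx_i,2R)$.
\end{defin}

These are the axioms of \cite{Le}, without the restriction on the size of the supports. The cut-offs attached to an optimal covering in \cite{DG1} form an ensemble with $C_1=C_0$. Ball ensembles differ from them only near the collar $R_0\le|\bfx|\le2R_0$, which is covered by balls rather than by conical boundary elements.

Given an ensemble, put $\chi=\sum_i\psi_i$ and $\varrho=R_0^3/(nR^3)\in[1/K_1,1]$, and define
\[
\Psi_R=\frac1n\sum_{i=1}^n\frac{\Psi(\psi_i)}{R^3},\qquad
\bfE_R=\frac1n\sum_{i=1}^n\frac1{R^3}\int z\psi_i,\qquad \Psi_0=\frac{\Psi(\psi_0)}{R_0^3}.
\]
Then
\begin{equation}\label{avg}
\varrho\,\bfE\le\bfE_R\le\varrho K_2\bfE,\qquad
\Psi_R-\nu\bfE_R=-\varrho R_0^{-3}\Lambda(\chi).
\end{equation}

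The size of $\Lambda$ at scale $R$ will be measured by a $K$-functional, in the sense of interpolation theory \cite{BL}.

\begin{defin}
The \emph{defect at scale $R$} is
\begin{equation}\label{D_def}
\cD(R)=\frac1{R_0^3}\inf_g\left\{\frac{C_1\nu}{R^2}\int_\cO|k-g|\psi_0^\beta+\int_\cO\psi_0\,d|b+\nu\Delta g|\right\},
\end{equation}
where $g$ ranges over the functions in $L^1_{loc}(\cO)$ whose Laplacian is a Radon measure on $\cO$.
\end{defin}

The defect is non-increasing in $R$. The choice $g=0$ and (\ref{kb}) give
\begin{equation}\label{D_crude}
\cD(R)\le\Bigl(\frac{C_1\nu}{R^2}+\frac{C_0}{T}\Bigr)\bfe .
\end{equation}

\begin{lem}\label{dual_lem}
Let $\mathcal{B}$ be the set of $h\in C^\infty(\RR)$ with $|h|\le\psi_0$ and $|\Delta h|\le C_1R^{-2}\psi_0^\beta$.
\begin{enumerate}
\item[(i)] Every $h\in\mathcal{B}$ satisfies $|\nabla h|\le CC_1R^{-1}\psi_0^\delta$ on $\cO$.
\item[(ii)] $\sup_{h\in\mathcal{B}}|\Lambda(h)|=R_0^3\,\cD(R)$.
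\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\bfx\in\cO$ and $r=R\psi_0(\bfx)^{1-\delta}$. By (\ref{cut}), $\psi_0^{1-\delta}$ is Lipschitz with constant $C_0/R_0$, so $\psi_0\le C\psi_0(\bfx)$ on $B(\bfx,r)$. The claim follows from the interior estimate
\[
|\nabla h(\bfx)|\le C\Bigl(r^{-1}\sup_{B(\bfx,r)}|h|+r\sup_{B(\bfx,r)}|\Delta h|\Bigr).
\]

(ii) Let $h\in\mathcal{B}$, and let $g$ make the bracket in (\ref{D_def}) finite. Take a smooth $\zeta:\mathbb{R}\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set $h_s=h\,\zeta(\psi_0/s)\in C_c^\infty(\cO)$. Then
\[
\Lambda(h_s)=\nu\int_\cO(k-g)\Delta h_s+\int_\cO h_s\,d(b+\nu\Delta g).
\]
By (i) and (\ref{cut}), $|\Delta h_s|\le CC_1R^{-2}\psi_0^\beta$ uniformly in $s$. Also $h$ and $\Delta h$ vanish outside $\cO$. Letting $s\to0$, dominated convergence gives the same identity for $h$. Hence $|\Lambda(h)|\le R_0^3\cD(R)$.

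Conversely, let $S$ denote the supremum. The map
\[
h\mapsto\Bigl(\frac{h}{\psi_0},\ \frac{R^2\Delta h}{C_1\psi_0^\beta}\Bigr)
\]
embeds $C_c^\infty(\cO)$ into the space of pairs of continuous functions vanishing at $\partial\cO$, with the maximum norm. On its image, $\Lambda$ has norm at most $S$. The Hahn-Banach and Riesz theorems provide measures $m_1,m_2$ on $\cO$ with $|m_1|(\cO)+|m_2|(\cO)\le S$ and
\[
\Lambda(h)=\int\frac h{\psi_0}\,dm_1+\int\frac{R^2\Delta h}{C_1\psi_0^\beta}\,dm_2,\qquad h\in C_c^\infty(\cO).
\]
Put $g=k-R^2(C_1\nu\psi_0^\beta)^{-1}m_2$. Then $b+\nu\Delta g=m_1/\psi_0$ as distributions on $\cO$. Locally, $g$ is therefore the Newtonian potential of a finite measure plus a harmonic function, so $g\in L^1_{loc}(\cO)$. For this $g$, the bracket in (\ref{D_def}) equals $|m_2|(\cO)+|m_1|(\cO)\le S$.
\end{proof}

\section{Energy Cascade}

For any ensemble at scale $R$, conditions (b) and (c) give $\chi/K_2\in\mathcal{B}$. By (\ref{avg}) and Lemma \ref{dual_lem},
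\begin{equation}\label{upper}
|\Psi_R-\nu\bfE_R|\le\varrho K_2\,\cD(R).
\end{equation}

To reverse this inequality we perturb an ensemble inside the transition layers of its elements. Let $\Pi$ be the indicator of the cube of side $1/8$ centered at $(\frac32,0,0)$, mollified at scale $1/8$. Then $0\le\Pi\le1$, the translates of $\Pi$ by $\frac18\mathbb{Z}^3$ sum to $1$, and $\theta=\frac12$ on the support of $\Pi$. Let $\bfx_i$ run over $\frac R8\mathbb{Z}^3\cap B(\bfo,4R_0)$. Given $h\in\mathcal{B}$, set
\[
\psi_i^0=\psi_0\,\theta\Bigl(\frac{\bfx-\bfx_i}R\Bigr),\qquad
\psi_i^1=\psi_i^0+\frac{h}{4C_1}\,\Pi\Bigl(\frac{\bfx-\bfx_i}R\Bigr).
\]
On the support of the added term, $\frac14\psi_0\le\psi_i^1\le\frac34\psi_0$. By (\ref{cut}), (\ref{theta}) and Lemma \ref{dual_lem}(i), both families satisfy (c) with a constant $C$ independent of $C_1$. They are therefore ball ensembles as soon as $K_1,K_2,C_1\ge K_*$, for some $K_*=K_*(C_0,\delta,\theta)$.

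The two ensembles have the same $n$, and their sums differ by $h/(4C_1)$. By (\ref{avg}), for one of them $|\Psi_R-\nu\bfE_R|\ge|\Lambda(h)|/(8C_1K_1R_0^3)$. Taking the supremum over $h$, and combining with (\ref{avg}) and (\ref{upper}), we arrive at the following.

\begin{thm}\label{all_thm}
Let $\bfu$ be a suitable weak solution, and let $T>0$ and $0<\gamma<1$.
\begin{enumerate}
\item[(i)] If $K_2\cD(R_*)\le\gamma\nu\bfE$, then every ensemble at every scale $R\in[R_*,R_0]$ satisfies
\begin{equation}\label{casc}
|\Psi_R-\nu\bfE_R|\le\gamma\,\nu\bfE_R,\qquad
\frac{1-\gamma}{K_1}\,\nu\bfE\le\Psi_R\le(K_2+\gamma)\,\nu\bfE .
\end{equation}
\item[(ii)] If $K_1,K_2,C_1\ge K_*$, then for every $0<R\le R_0$
\[
\frac{\cD(R)}{8C_1K_1}\le\sup|\Psi_R-\nu\bfE_R|\le K_2\,\cD(R).
\]
The supremum may be taken over all ensembles at scale $R$, or over the ball ensembles only. In particular, if (\ref{casc}) holds for all ball ensembles at scale $R$, then $\cD(R)\le8C_1K_1K_2\,\gamma\nu\bfE$.
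\end{enumerate}
\end{thm}

Any choice of $g$ in (\ref{D_def}) now produces a sufficient condition. Let $g$ be the convolution of $k$ with a standard mollifier supported in $B(\bfo,R)$. The mollifier has integral $1$ and its Laplacian has integral $0$. Hence both $k-g$ and $R^2\Delta g$ are averages of the increments of $k$ against kernels bounded in $L^1$, and
\begin{equation}\label{D_osc}
\cD(R)\le\frac{C_0\bfe}T+\frac{CC_1\nu}{R^2R_0^3}\sup_{|\bfh|\le R}\int_{B(\bfo,2R_0)}|k(\bfx+\bfh)-k(\bfx)|\,d\bfx .
\end{equation}
Suppose that, for some $0<\sigma<1$ and all $|\bfh|\le R_0$,
\begin{equation}\label{sf}
\begin{aligned}
&\frac1{TR_0^3}\int\!\!\int_{B(\bfo,3R_0)}|\bfu|^2\eta^\beta\le U^2,\\
&\frac1{TR_0^3}\int\!\!\int_{B(\bfo,2R_0)}|\bfu(t,\bfx+\bfh)-\bfu(t,\bfx)|^2\eta\le U^2\Bigl(\frac{|\bfh|}{R_0}\Bigr)^{2\sigma}.
\end{aligned}
\end{equation}
By the Cauchy-Schwarz inequality, the supremum in (\ref{D_osc}) is at most $R_0^3U^2(R/R_0)^\sigma$. Theorem \ref{all_thm}(i) then gives the following.

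\begin{cor}\label{sf_cor}
Assume (\ref{sf}) and $2C_0K_2\tau_0^2\le\gamma\nu T$, and put $\tau=U/\bfE^{1/2}$. Then (\ref{casc}) holds for all ensembles at all scales in the range
\[
\Bigl(\frac{CC_1K_2}{\gamma}\Bigr)^{\frac1{2-\sigma}}R_0\Bigl(\frac\tau{R_0}\Bigr)^{\frac2{2-\sigma}}\le R\le R_0 .
\]
\end{cor}

When $U^2\asymp\bfe$ we have $\tau\asymp\tau_0$, and the inner scale is (\ref{inner}).

\begin{obs}{\em
Let $C_1=C_0$, $T\ge R_0^2/\nu$ and $R\ge(C_0K_1K_2)^{1/2}\tau_0/\gamma$. Then (\ref{D_crude}) gives $K_2\cD(R)\le\gamma^2\nu\bfE$. So the choice $g=0$ recovers the range and the lower bound of \cite[Theorem 4.1]{DG1}, with an upper bound of the same form. For general $T$ it gives the condition of \cite{DG3}, up to constants.

At the other extreme, $g=k$ gives $\cD(R)\le C_0\bfe/T+\nu R_0^{-3}\int\psi_0\,d|\Delta k|$ for all $R$, provided $\Delta k$ is a measure. Thus there is no inner scale when $\bfe/T$ and $\nu\Delta k$ are small compared with $\nu\bfE$, however rough the velocity may be.
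}\end{obs}

\begin{obs}{\em
Part (ii) also restricts the weaker form (\ref{DG}) of the cascade. If $0\le\Psi_R\le M\nu\bfE$ for all ball ensembles at scale $R$, then $\cD(R)\le8C_1K_1(M+K_2)\nu\bfE$.
}\end{obs}

\section{Cascade over random coverings}

Fix an integer $m\ge1$. For $j\ge0$ let $R_j=2^{-j}R_0$ and $I_j=(R_j/2,R_j]$. Divide $[-4R_0,4R_0]^3$ into cubes $Q$ of side $s_j=R_j/(4m)$, and choose a uniformly distributed point $\bfy_Q$ in each cube. All choices, for all $j$, are independent. The \emph{random ensemble at scale} $R\in I_j$ is
\[
\psi_Q(\bfx)=\psi_0(\bfx)\,\theta\Bigl(\frac{\bfx-\bfy_Q}R\Bigr),\qquad Q\ \mbox{a cube of level}\ j .
\]
Here $n=(8R_0/s_j)^3$, counting the elements that vanish identically. Since $Q\subset B(\bfy_Q,R)$, every outcome is a ball ensemble, with $K_1,K_2\le Cm^3$ and $C_1\le C$. Set
\[
a=\frac1{512}\int\theta,\qquad \mu^2=\frac{\tau_0^2}{R_0^2}+\frac{\tau_0^2}{\nu T}.
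\]
By (\ref{cut}), (\ref{kb}) and (\ref{bal}),
\begin{equation}\label{macro}
|\Psi_0-\nu\bfE|\le C_0\mu^2\,\nu\bfE .
\end{equation}

In the computations we choose the unit of length so that $R_0=1$. Write $\theta_R=R^{-3}\theta(\cdot/R)$ and, for $R\in I_j$,
\[
w_R(\bfx)=\frac{s_j^3}{512}\sum_Q\theta_R(\bfx-\bfy_Q),\qquad\mbox{so that}\qquad\Psi_R=\Psi(\psi_0w_R).
\]
On $B(\bfo,2)$, the function $w_R$ is a Riemann sum for $a$, with mesh $s_j\le R/(2m)$. Hence
\begin{equation}\label{w}
\mathbb{E}\,w_R=a,\qquad|w_R-a|\le C/m,\qquad c\le w_R\le C\qquad\mbox{on}\ B(\bfo,2).
\end{equation}
For the lower bound, note that the cubes have diameter less than $\sqrt3R/2$. Those which meet $B(\bfx,(1-\sqrt3/2)R)$ therefore lie in $B(\bfx,R)$.

Let $\kappa=k\psi_0$. Since $k\in W^{1,1}(B(\bfo,3))$, an integration by parts in (\ref{bal}) gives, for every smooth $w$,
\begin{equation}\label{split}
\Psi(\psi_0w)=\int(\nu z\psi_0+q)\,w-\nu\int\kappa\Delta w,
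\end{equation}
where $q=-b\psi_0+\nu(2\nabla k\cdot\nabla\psi_0+k\Delta\psi_0)$. Writing $\psi_0^\delta=\psi_0^{1/2}\psi_0^{\beta/2}$, we have
\[
\int|\nabla k||\nabla\psi_0|\le\frac{C_0}T\iint\eta\,|\bfu||\nabla\bfu|\psi_0^\delta\le C(\bfe\,\bfE)^{1/2}.
\]
Together with (\ref{kb}), this yields
\begin{equation}\label{q}
\|q\|_{L^1}\le C(\mu+\mu^2)\,\nu\bfE .
\end{equation}

It remains to estimate $Y_R=\int\kappa\Delta w_R$. The deterministic bound $|Y_R|\le C\bfe/R^2$ is what produces the Taylor scale. The next two lemmas replace it by a bound that is uniform in $R$.

\begin{lem}\label{half_lem}
$\|\kappa\|_{\dot H^{1/2}(\RR)}\le C(1+\mu^2)\,\bfE$.
\end{lem}

\begin{proof}
Let $\bfv=\psi_0^{1/2}\bfu$. By (\ref{cut}), $\psi_0^{1/2}$ is Lipschitz with $|\nabla\psi_0^{1/2}|^2\le C\psi_0^\beta$. Therefore
\[
\frac1T\int\eta\,\|\nabla\bfv\|_{L^2}^2\,dt\le C(\bfE+\bfe)\le C(1+\mu^2)\bfE .
\]
Now $\kappa=\frac1T\int\frac12|\bfv|^2\eta\,dt$. The embeddings $L^{3/2}\subset\dot H^{-1/2}$ and $\dot H^1\subset L^6$ give
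\[
\bigl\||\bfv|^2\bigr\|_{\dot H^{1/2}}\le C\bigl\|\nabla|\bfv|^2\bigr\|_{L^{3/2}}
\le C\|\bfv\|_{L^6}\|\nabla\bfv\|_{L^2}\le C\|\nabla\bfv\|_{L^2}^2 ,
\]
and we integrate in time.
\end{proof}

\begin{lem}\label{conc_lem}
We have $\mathbb{E}\,Y_R=0$. For every $\lambda>0$, with probability at least $1-\exp(-2\lambda^2)$,
\[
\Bigl(\sum_{j\ge0}\,\sup_{R\in I_j}|Y_R|^2\Bigr)^{1/2}\le C(1+\lambda)\,m^{-5/2}\,\|\kappa\|_{\dot H^{1/2}} .
\]
\end{lem}

\begin{proof}
Let $F_R=\Delta\theta_R*\kappa$. For $R\in I_j$ we have $Y_R=\frac{s_j^3}{512}\sum_QF_R(\bfy_Q)$. The function $F_R$ is supported in $B(\bfo,4)$ and has integral zero, so $\mathbb{E}\,Y_R=0$.

Let $\mathcal{H}=H^1(\frac12,1)$. For a cube $Q$ of level $j$ and $\bfy\in Q$, let $Z_Q(\bfy)\in\mathcal{H}$ be the function $r\mapsto\frac{s_j^3}{512}F_{rR_j}(\bfy)$. Let $c_Q$ be the diameter of the set $Z_Q(Q)$ in $\mathcal{H}$. By the mean value inequality,
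\[
c_Q^2\le Cs_j^8\sum_{i=0}^1\int_{1/2}^1\sup_Q|\partial_r^i\nabla F_{rR_j}|^2\,dr .
\]
Group the cubes of level $j$ into cubes $Q'$ of side $R_j/4$, each made of $m^3$ of them. On each $Q'$ use the Sobolev inequality
\[
\sup_{Q'}|G|^2\le CR_j^{-3}\sum_{l=0}^2R_j^{2l}\int_{Q'}|\nabla^lG|^2 .
\]
We have $\hat F_{rR_j}(\xi)=-|\xi|^2\hat\theta(rR_j\xi)\hat\kappa(\xi)$, and $\hat\theta$ is a Schwartz function. So Plancherel's theorem gives
\begin{align*}
\sum_{Q\ \mathrm{of\ level}\ j}c_Q^2
&\le Cs_j^8\,m^3R_j^{-3}\int\frac{|\xi|^6|\hat\kappa(\xi)|^2}{(1+R_j|\xi|)^6}\,d\xi\\
&\le\frac C{m^5}\int\frac{(R_j|\xi|)^5}{(1+R_j|\xi|)^6}\,|\xi||\hat\kappa(\xi)|^2\,d\xi .
\end{align*}
The sum over $j$ of the fractions in the last integral is bounded uniformly in $\xi$. Consequently,
\begin{equation}\label{variance}
\Sigma^2:=\sum_j\sum_Qc_Q^2\le Cm^{-5}\|\kappa\|_{\dot H^{1/2}}^2 .
\end{equation}

Now let
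\[
S_J=\Bigl(\sum_{j\le J}\Bigl\|\sum_{Q\ \mathrm{of\ level}\ j}Z_Q(\bfy_Q)\Bigr\|_{\mathcal{H}}^2\Bigr)^{1/2}.
\]
Each inner sum has mean zero and independent terms, so $\mathbb{E}\,S_J^2\le\Sigma^2$. Changing a single point $\bfy_Q$ changes $S_J$ by at most $c_Q$. We apply McDiarmid's inequality \cite{McD}: if a function of independent variables changes by at most $c_i$ when the $i$-th variable is changed, then it exceeds its mean by more than $\lambda(\sum c_i^2)^{1/2}$ with probability at most $\exp(-2\lambda^2)$. This gives
\[
\mathbb{P}\bigl(S_J>(1+\lambda)\Sigma\bigr)\le\exp(-2\lambda^2).
\]
Since $S_J$ increases with $J$, the same bound holds for $\sup_JS_J$. The lemma follows from (\ref{variance}) and the embedding $\mathcal{H}\subset L^\infty$.
\end{proof}

Apply (\ref{split}) with $w=w_R$ and with $w=1$. Using (\ref{w}) and (\ref{q}), we find $\mathbb{E}\,\Psi_R=a\Psi_0$ and
\[
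|\Psi_R-a\Psi_0|\le\frac Cm(1+\mu^2)\,\nu\bfE+\nu|Y_R| .
\]
By the two lemmas with $\lambda=m^{3/2}$, the term $\nu|Y_R|$ obeys the same bound as the term before it, for all $R$ at once, with probability at least $1-\exp(-2m^3)$.

If $\mu\le\mu_0$ for a small constant $\mu_0\le1$, then (\ref{w})--(\ref{q}) also give
\[
2c\,\nu\bfE\le\Psi_R+\nu Y_R\le C\nu\bfE
\]
for every $m$. On the event in Lemma \ref{conc_lem}, the number of $j$ with $\sup_{I_j}|Y_R|>c\,\bfE$ is at most $C(1+\lambda)^2m^{-5}$. We have established the following.

\begin{thm}\label{rand_thm}
Let $\bfu$ be a suitable weak solution, let $T>0$ and $m\ge1$, and let $\Psi_R$ be the flux averaged over the random ensemble at scale $R$.
\begin{enumerate}
\item[(i)] We have $\mathbb{E}\,\Psi_R=a\Psi_0$ for all $R$. With probability at least $1-\exp(-2m^3)$,
\[
\sup_{0<R\le R_0}|\Psi_R-a\Psi_0|\le\frac Cm\,(1+\mu^2)\,\nu\bfE .
\]
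\item[(ii)] Let $\mu\le\mu_0$ and $\lambda>0$. With probability at least $1-\exp(-2\lambda^2)$,
\[
c\,\nu\bfE\le\Psi_R\le C\,\nu\bfE
\]
for all $R\in(0,R_0]$ outside at most $C(1+\lambda)^2m^{-5}$ of the dyadic intervals $I_j$.
\end{enumerate}
The constants $c$, $C$ and $\mu_0$ depend only on $C_0$, $\delta$ and $\theta$.
\end{thm}

The hypotheses of \cite[Theorem 4.1]{DG1} are $T\ge R_0^2/\nu$ and $C_0K_1K_2\tau_0^2<R_0^2$, with $K_1,K_2\ge2$. They imply $C_0\mu^2\le\frac12$. Part (i) and (\ref{macro}) then give the cascade on the whole range of scales.

\begin{cor}\label{rand_cor}
Assume $C_0\mu^2\le\frac12$, so that $\frac12\nu\bfE\le\Psi_0\le\frac32\nu\bfE$. Let $0<\gamma<1$ and $m\ge C/\gamma$. Then, with probability at least $1-\exp(-2m^3)$,
\begin{equation}\label{whole}
(1-\gamma)\,a\Psi_0\le\Psi_R\le(1+\gamma)\,a\Psi_0\qquad\mbox{for all}\quad0<R\le R_0 .
\end{equation}
\end{cor}

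\begin{obs}{\em
No smallness is needed if $m$ may depend on the flow. By part (i), (\ref{whole}) holds with the same probability whenever $\Psi_0>0$ and $m\ge C(1+\mu^2)\nu\bfE/(\gamma\Psi_0)$. Positivity of $\Psi_0$ is also necessary for the expected flux to be positive at even one scale.

For $m=1$, part (ii) allows a number of exceptional intervals that is bounded independently of the Reynolds number. We do not know whether they are actually needed.
}\end{obs}

\begin{obs}{\em
The range in (\ref{whole}) includes the dissipation range. A typical ensemble average thus measures the net energy supplied to the integral domain, and it does not detect the scale at which viscosity takes over. That information is carried only by the extreme ensembles, through Theorem \ref{all_thm}.
}\end{obs}

\begin{obs}{\em
Theorems \ref{all_thm} and \ref{rand_thm} also hold for the unmodified flux. Add the time average of $\eta\mathcal{A}$ to the density $\nu z$, replace $\nu\bfE$ by the resulting total dissipation rate $\varepsilon\ge\nu\bfE$, and replace $\tau_0^2$ by $\nu\bfe/\varepsilon$, as in \cite{DG3}. The functional $\Lambda$ and the proofs are unchanged.
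}\end{obs}

\section{Optimality of the inner scale}

Our examples start from the steady solutions
\begin{equation}\label{steady}
\bar\bfu=\Bigl(V,\ 0,\ V+\sum_{j=1}^Ja_j\exp(-\alpha_jx_1)\cos\frac{x_2}{\ell_j}\Bigr),\qquad
\nu\alpha_j^2+V\alpha_j=\frac\nu{\ell_j^2},
\end{equation}
which have constant pressure. They are out-of-plane variants of Kovasznay's flow behind a grid \cite{Kov}. Their energy is infinite, so we first realize them locally by finite-energy solutions.

\begin{lem}\label{approx_lem}
Let $\bar\bfu$ be as in (\ref{steady}), and let $T,\epsilon>0$. There is a divergence-free $\bfu_0\in C_c^\infty(\RR)$ such that the finite-energy solution $\bfu$ of (\ref{nse}) with datum $\bfu_0$ is smooth on $[0,2T]\times\RR$ and
\[
\sup_{0\le t\le2T}\|\bfu(t)-\bar\bfu\|_{W^{2,4}(B(\bfo,3R_0))}<\epsilon .
\]
\end{lem}

\begin{proof}
In this proof, constants may depend on everything except the parameter $L$ introduced below. Let $\zeta$ denote a smooth cut-off, in one or three dimensions, equal to $1$ on the unit ball and supported in the ball of radius $2$. Let $\bfV=(V,0,V)$, and let $\mathbf{e}_1,\mathbf{e}_2,\mathbf{e}_3$ be the standard basis.

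We begin with a bounded solution. Let $G_j(t,s)$ solve $\partial_tG_j=\nu\partial_s^2G_j$ with datum $\exp(-\alpha_js)\zeta(s/N)$, and put
\[
A=-\sum_ja_j\ell_j\exp(-\nu t/\ell_j^2)\,G_j(t,x_1-Vt)\sin\frac{x_2}{\ell_j},\qquad w=-\partial_2A .
\]
Then $(\partial_t+\bfV\cdot\nabla-\nu\Delta)A=0$, and $A$ is bounded with all its derivatives. As $N\to\infty$, the heat kernel formula shows that $G_j\to\exp(-\alpha_js+\nu\alpha_j^2t)$ with all $s$-derivatives, uniformly on compact subsets of $[0,2T]\times\mathbb{R}$. By the relation in (\ref{steady}), $\bfV+w\mathbf{e}_3\to\bar\bfu$ in the same sense. Fix $N$ so that the difference is less than $\epsilon/2$ in the norm of the lemma.

Next we localize. Let $\bfV_1=\nabla\times(\frac12\zeta(\bfx/2)\,\bfV\times\bfx)$, which equals $\bfV$ on $B(\bfo,2)$. For $L\ge\max\{1,3R_0\}$ set
\[
\bfV_L=\bfV_1(\bfx/L),\qquad\bfv_L=\nabla\times\bigl(\zeta(\bfx/L)A\,\mathbf{e}_1\bigr),\qquad\bfu_L=\bfV_L+\bfv_L .
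\]
The field $\bfu_L$ is divergence-free and supported in $B(\bfo,4L)$. It equals $\bfV+w\mathbf{e}_3$ on $B(\bfo,L)$, and it is bounded in $C^2$ uniformly in $L$. Since $\bfV_L=\bfV$ on the support of $\bfv_L$, the residual $\mathbf{F}_L=\partial_t\bfu_L-\nu\Delta\bfu_L+(\bfu_L\cdot\nabla)\bfu_L$ equals
\[
\bigl[(\bfV_L\cdot\nabla)\bfV_L-\nu\Delta\bfV_L\bigr]+(\partial_t+\bfV\cdot\nabla-\nu\Delta)\bfv_L+(\bfv_L\cdot\nabla)\bfv_L .
\]
Each of the three terms is $O(1/L)$ in $C^2$. For the first this follows by scaling, and for the second from the equation for $A$. For the third, use $\bfv_L=\zeta(\bfx/L)w\mathbf{e}_3+O(1/L)$ and $\partial_3w=0$. With $X=W^{2,4}(\RR)$, we obtain
\[
\|\mathbf{F}_L(t)\|_X\le CL^{-1}L^{3/4}=CL^{-1/4}.
\]

Finally, let $\bfu$ be the maximal smooth solution with datum $\bfu_L(0)$. It belongs to every $H^s$, and it continues for as long as it stays bounded (see \cite{LR}). The difference $\bfr=\bfu-\bfu_L$ satisfies
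\[
\bfr(t)=-\int_0^te^{\nu(t-s)\Delta}\,\mathcal{P}\bigl[\nabla\cdot(\bfu_L\otimes\bfr+\bfr\otimes\bfu_L+\bfr\otimes\bfr)+\mathbf{F}_L\bigr]\,ds,
\]
where $\mathcal{P}$ is the Leray projector. The space $X$ is an algebra embedded in $L^\infty$, and $\mathcal{P}$ is bounded on $X$. Thus, as long as $t\le2T$ and $\|\bfr\|_X\le1$,
\[
\|\bfr(t)\|_X\le C\int_0^t(t-s)^{-1/2}\|\bfr(s)\|_X\,ds+CL^{-1/4}.
\]
Multiplying by $\exp(-\omega t)$ with a large $\omega$ absorbs the integral, and gives $\|\bfr(t)\|_X\le CL^{-1/4}$. For large $L$ this is less than $\min\{1,\epsilon\}/2$. By continuity, the solution exists and satisfies this bound on all of $[0,2T]$.
\end{proof}

Again take $R_0=1$. For a smooth solution, (\ref{bal}) reads $\Psi(\chi)=\int f\chi$, where
\begin{equation}\label{density}
f=-\frac1T\int\Bigl(\nu\eta\,\bfu\cdot\Delta\bfu+\tfrac12\eta'|\bfu|^2\Bigr)dt .
\end{equation}
The density $f\in L^1(B(\bfo,2))$ and the numbers $\bfe$, $\bfE$ depend continuously on $\bfu$ in the norm of Lemma \ref{approx_lem}. For a steady field the $\eta'$ term vanishes, and the time average contributes a factor $\bar\eta=\frac1T\int\eta\in[1,2]$.

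Negative averages are produced by stacking balls where $f$ is negative, a device illustrated for a model density in \cite{DG4}. Let $\ell\le1/100$ and $R\le\ell/2$, and let
\[
\Gamma=\{\bfx\in B(\bfo,1):\ \cos(x_2/\ell)\le-\tfrac12\}.
\]
This set is the part of the ball lying in a periodic array of slabs of width $2\pi\ell/3>4R$. It therefore contains between $cR^{-3}$ and $R^{-3}$ disjoint balls $B(\bfx_i,2R)$. Given an ensemble at scale $R$ with parameters $K_1,K_2,C_1$, add to it $M$ copies of each cut-off $\psi_0((\bfx-\bfx_i)/R)$. We call the result its \emph{enlargement}. It is an ensemble with parameters $K_1+M$, $K_2+M$, $C_1$. Enlargement preserves both the class of ball ensembles and the class of optimal coverings of \cite{DG1}.

Let $\chi$ be the sum of the enlarged ensemble, and take $M=\lceil CK_2\rceil$ with $C$ large. Then
\begin{equation}\label{stack}
\int F\chi\le100K_2|B(\bfo,2)|-cM\le-1
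\end{equation}
for every function $F$ with $|F|\le100$ on $B(\bfo,2)$ and $F\le-\frac16$ on $\Gamma$.

\medskip

For the first example take
\[
V=\nu(\ell^{-2}-1),\qquad v=\exp(-x_1)\cos(x_2/\ell),\qquad\bar\bfu=V\,(1,\,0,\,4+v).
\]
This is (\ref{steady}) with $\alpha_1=1$, plus the constant $3V\mathbf{e}_3$. The added constant does not affect Lemma \ref{approx_lem}, whose proof applies verbatim with $\bfV=(V,0,4V)$. We have
\[
\bfe\asymp V^2,\qquad\bfE\asymp V^2/\ell^2,\qquad\tau_0\asymp\ell,\qquad\nu\bfE\asymp V^3 .
\]
Since $\nu\Delta v=-Vv$, the flux density of $\bar\bfu$ is $\bar f=\bar\eta V^3(4+v)v$. On $B(\bfo,2)$ we have $|v|<7.4$, and on $\Gamma$ we have $-3<v<-\frac16$. So (\ref{stack}) applies to $F=(4+v)v$, and $\int\bar f\chi\le-V^3$.

By Lemma \ref{approx_lem}, choose $\bfu$ so that $\bfe$ and $\bfE$ change by at most a factor of $2$ and $(K_2+M)\|f-\bar f\|_{L^1(B(\bfo,2))}\le V^3/2$. Then $\int f\chi\le-V^3/2$ for all $R\le\ell/2$ and all enlargements at once.

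\medskip

For the second example let $0<\sigma<1$ and $R=\ell/2$. Let $s>0$ be a small constant, and define $\ell'$ by $(\ell')^{2\sigma-2}=s\,\ell^{\sigma-2}$. Since $2-\sigma>2-2\sigma$, we have $\ell'/\ell\to0$ as $\ell\to0$. Put
\[
v_1=\ell^\sigma\cos(x_2/\ell),\qquad v_2=(\ell')^\sigma\cos(x_2/\ell'),\qquad\mathbf{W}=(1,\,0,\,1+v_1+v_2).
\]
In (\ref{steady}) take $\ell_1=\ell$, $\ell_2=\ell'$ and $a_j=V\ell_j^\sigma$. The positive roots $\alpha_j$ tend to $0$ as $V\to\infty$. Lemma \ref{approx_lem} therefore provides finite-energy solutions for which $\bfu/V$ is arbitrarily close to $\mathbf{W}$ in the norm of that lemma, and hence in $C^1$.

We have $|\mathbf{W}(\bfx+\bfh)-\mathbf{W}(\bfx)|\le4|\bfh|^\sigma$. So, for small $\ell$, these solutions satisfy (\ref{sf}) with $U^2\asymp\bfe\asymp V^2$, and
\[
\tau_0^2\asymp(\ell')^{2-2\sigma}=\ell^{2-\sigma}/s .
\]
The quantity $\Psi(\chi)/(\nu\bar\eta V^2)$ is, uniformly over the enlargements, arbitrarily close to
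\begin{align*}
\int\Bigl(|\nabla\mathbf{W}|^2\chi-\tfrac12|\mathbf{W}|^2\Delta\chi\Bigr)
={}&\ell^{\sigma-2}\int\cos(x_2/\ell)\,\chi+\int|\nabla\mathbf{W}|^2\chi\\
&-\int\bigl(v_2+\tfrac12(v_1+v_2)^2\bigr)\Delta\chi .
\end{align*}
By (\ref{stack}) and the bound $|\Delta\chi|\le4(K_2+M)C_1\ell^{-2}$, the right-hand side is at most
\[
\ell^{\sigma-2}\Bigl[-1+C(K_2+M)\bigl(s+C_1(\ell'/\ell)^\sigma+C_1\ell^\sigma\bigr)\Bigr].
\]
This is negative if we choose first $s$ and then $\ell$ small enough. Restoring $R_0$, we collect the two examples in one statement.

\begin{thm}\label{sharp_thm}
Fix $\nu,R_0,T>0$ and the parameters $K_1,K_2,C_1$. For every sufficiently small $\ell$ there are solutions of the unforced NSE in $\RR$, with data in $C_c^\infty(\RR)$, smooth and of finite energy on $[0,2T]$, with the following properties.
\begin{enumerate}
\item[(i)] The first solution satisfies
\[
\tau_0\asymp\ell,\qquad\nu\bfE\asymp\frac{\bfe^{3/2}}{R_0},\qquad
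\Rey:=\frac{\bfe^{1/2}R_0}\nu\asymp\Bigl(\frac{R_0}\ell\Bigr)^2 .
\]
For every $R\le\ell/2$, the enlargement of any ensemble at scale $R$ has $\Psi_R<0$.
\item[(ii)] Given $0<\sigma<1$, the second solution satisfies (\ref{sf}) with $U^2\asymp\bfe$, and
\[
\ell\asymp R_0(\tau_0/R_0)^{2/(2-\sigma)} .
\]
The enlargement of any ensemble at scale $R=\ell/2$ has $\Psi_R<0$. Here the constants also depend on $\sigma$, $K_2$ and $C_1$.
\end{enumerate}
\end{thm}

\begin{obs}{\em
Take $T\ge R_0^2/\nu$, and multiplicities large enough to accommodate the enlargements. For small $\ell$, the first solution satisfies the hypotheses of \cite[Theorem 4.1]{DG1}. The cascade then holds for all optimal coverings when $C\tau_0\le R\le R_0$, and it fails at every $R\le c\tau_0$. The Kolmogorov scale of this flow is $(\nu^2/\bfE)^{1/4}\asymp\tau_0\Rey^{-1/4}$, so the failure occupies an arbitrarily wide range of scales above it. By Corollary \ref{rand_cor}, random coverings of the same flow nevertheless exhibit the cascade at all scales.
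}\end{obs}

\begin{obs}{\em
Part (ii) shows that the exponent in Corollary \ref{sf_cor} is optimal for every $\sigma$. For $\sigma=1/3$, the optimal inner scale is $R_0(\tau_0/R_0)^{6/5}$, whereas Kolmogorov's theory places the dissipation scale at $R_0(\tau_0/R_0)^{3/2}$.

Both examples are laminar, and the second is not claimed to satisfy the dissipation law. They delimit what follows from the NSE under the stated hypotheses. They do not exclude a smaller defect $\cD(R)$ for particular turbulent flows.
}\end{obs}

\begin{thebibliography}{99}

\bibitem{BCPW} J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions to the 3D Navier-Stokes equations, \emph{Comm. Math. Phys.} 367 (2019); arXiv:1803.09695.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

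\bibitem{DG1} R. Dascaliuc and Z. Gruji\'c, Energy cascades and flux locality in physical scales of the 3D Navier-Stokes equations, \emph{Comm. Math. Phys.} 305 (2011); arXiv:1101.2193.

\bibitem{DG2} R. Dascaliuc and Z. Gruji\'c, Anomalous dissipation and energy cascade in 3D inviscid flows, \emph{Comm. Math. Phys.} 309 (2012); arXiv:1102.1951.

\bibitem{DG3} R. Dascaliuc and Z. Gruji\'c, Dissipation anomaly and energy cascade in 3D incompressible flows, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012); arXiv:1103.4158.

\bibitem{DG4} R. Dascaliuc and Z. Gruji\'c, On energy cascades in non-homogeneous 3D Navier-Stokes equations, arXiv:1411.5764.

\bibitem{DDII} L. De Rosa, T. D. Drivas, M. Inversi and P. Isett, Intermittency and dissipation regularity in turbulence, arXiv:2502.10032.

\bibitem{Dr} T. D. Drivas, Mathematical theorems on turbulence, arXiv:2601.09619.

\bibitem{Du} E. Dudley, Necessary and sufficient conditions for Kolmogorov's flux laws on $\mathbb{T}^2$ and $\mathbb{T}^3$, \emph{Nonlinearity} 37 (2024); arXiv:2305.05717.

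\bibitem{FMRT} C. Foias, O. Manley, R. Rosa and R. Temam, Estimates for the energy cascade in three-dimensional turbulent flows, \emph{C. R. Acad. Sci. Paris S\'er. I} 333 (2001), 499--504.

\bibitem{HPZZ} M. Hofmanov\'a, U. Pappalettera, R. Zhu and X. Zhu, Kolmogorov 4/5 law for the forced 3D Navier-Stokes equations, arXiv:2304.14470.

\bibitem{Kol} A. N. Kolmogorov, Dissipation of energy in the locally isotropic turbulence, \emph{Dokl. Akad. Nauk SSSR} 32 (1941), 16--18.

\bibitem{Kov} L. I. G. Kovasznay, Laminar flow behind a two-dimensional grid, \emph{Proc. Cambridge Philos. Soc.} 44 (1948), 58--62.

\bibitem{Le} K. Leitmeyer, Enstrophy cascade in physical scales for the 3D Navier-Stokes equations, arXiv:1502.01258.

\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier-Stokes Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, Cambridge Univ. Press, 1989, 148--188.

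\bibitem{No} M. Novack, Scaling laws and exact results in turbulence, arXiv:2310.01375.

\end{thebibliography}

\end{document}
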